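\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem_A}{Theorem A}
\newtheorem*{theorem_B}{Theorem B}
\newtheorem*{theorem_C}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

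\title[Fixed-point homogeneous $3$- and $4$-manifolds]{A short proof of the classification of nonnegatively curved fixed-point homogeneous $3$- and $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Galaz-Garcia's classification of closed fixed-point homogeneous manifolds of nonnegative sectional curvature in dimensions $3$ and $4$. It uses neither Alexandrov geometry, nor the classification of smooth circle actions in these dimensions, nor the Poincar\'e conjecture. The main step is to average a first variation inequality over the circle at an isolated fixed point. If the Poincar\'e conjecture is allowed, the same models also give his classification of the corresponding smooth circle actions.
\end{abstract}

\maketitle

\section{Introduction}

Closed manifolds of nonnegative sectional curvature are not classified in any dimension above three, but much can be said when they have symmetry. A particularly useful hypothesis is that a group rotates the manifold as freely as possible about a fixed submanifold.

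Let a compact Lie group $\G$ act effectively and isometrically on a closed connected Riemannian manifold $M$. The action is \emph{fixed-point homogeneous} if $\G$ is transitive on the normal spheres of some component of the fixed-point set $M^\G$. As usual, these spheres are required to have positive dimension. Grove and Searle \cite{GS} classified such actions in positive curvature. In nonnegative curvature, Galaz-Garcia \cite{GG} obtained the following two theorems, and our purpose is to prove them more simply.

\begin{theorem_A}
Suppose $\G$ acts fixed-point homogeneously on a closed nonnegatively curved $3$-manifold $M$. After passing to a subgroup, one of the following holds.
\begin{itemize}
\item[(1)] $\G=\SO(3)$, the codimension of $M^\G$ is $3$, and up to equivariant diffeomorphism $M$ is $\sphere^3$ or $\RP^3$.
\item[(2)] $\G=\Ss^1$, the codimension of $M^\G$ is $2$, and up to equivariant diffeomorphism $M$ is $\sphere^3$, a lens space, $\sphere^2\times\sphere^1$, the twisted bundle $\sphere^2\tilde\times\sphere^1$, $\RP^2\times\sphere^1$ or $\RP^3\#\RP^3$.
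\end{itemize}
\end{theorem_A}

\begin{theorem_B}
Suppose $\G$ acts fixed-point homogeneously on a closed nonnegatively curved $4$-manifold $M$. After passing to a subgroup, one of the following holds.
\begin{itemize}
\item[(1)] $\G=\SO(4)$, and up to equivariant diffeomorphism $M$ is $\sphere^4$ or $\RP^4$.
\item[(2)] $\G=\SU(2)$, and up to equivariant diffeomorphism $M$ is $\sphere^4$, $\RP^4$ or $\CP^2$.
\item[(3)] $\G=\SO(3)$, and $M$ is smoothly a quotient of $\sphere^4$ or $\sphere^3\times\sphere^1$.
\item[(4)] $\G=\Ss^1$, and the universal cover of $M$ is diffeomorphic to one of $\sphere^4$, $\CP^2$, $\sphere^2\times\sphere^2$, $\CP^2\#\pm\CP^2$, $\sphere^3\times\RR$, $\sphere^2\times\RR^2$.
\end{itemize}
\end{theorem_B}

The proof in \cite{GG} regards $M/\G$ as an Alexandrov space and runs through the possible shapes and isotropy groups of the set farthest from a fixed component. To name the manifolds it uses the classification of circle actions on $3$-manifolds \cite{ORa,Ra}. In dimension $4$ it also uses the Euler characteristic bound of Kleiner \cite{K} and Searle and Yang \cite{SY}, the work of Fintushel and Pao \cite{F1,F2,Pa}, and the Poincar\'e conjecture. Grove and Wilking \cite{GW} later treated all isometric circle actions in the simply-connected case, but they refer to \cite{GG} when there is a fixed surface. Another route is now available. Spindeler \cite{Sp1,Sp2} proved, by a delicate soul construction in the singular orbit space, that every closed nonnegatively curved fixed-point homogeneous manifold is a union of two disk bundles. Ge and Radeschi \cite{GR} identified the simply-connected $4$-manifolds of this form, using the isotopy classification of diffeomorphisms of $\sphere^3$, lens spaces and $\sphere^2\times\sphere^1$.

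We use none of these results. Besides basic facts on group actions, we quote the splitting theorem, the soul theorem for a smooth $3$-manifold, and the Smith--Floyd inequality. We pass to the universal cover at the outset, where the Smith--Floyd inequality removes nearly all finite isotropy. One substantial case remains: a circle acting on a simply-connected $4$-manifold with a fixed surface and an isolated fixed point $p$. There a single averaged inequality shows that the set farthest from the fixed surfaces is the exponential image of a round disk of dimension at most two in $T_pM$. This replaces the case analysis, and it determines the action.

Several ingredients are borrowed. The use of the concave distance function from the fixed-point set, and the principle behind Lemma~\ref{L:exterior}, come from Grove and Searle \cite{GS94,GS}. The averaging step is a linear form of the observation, going back to Hsiang and Kleiner \cite{HK}, that the space of directions at an isolated fixed point is small. Proposition~\ref{P:isolated} is a special case of Spindeler's theorem, with a more explicit conclusion. Our models are known biquotients \cite{To,GK}. What we contribute is the direct proof of Proposition~\ref{P:isolated} and the reduction to it.

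The third main result of \cite{GG} involves no curvature. It follows quickly from the same models, without computing intersection forms. Call a circle action \emph{extendable} if it is the restriction of an effective $\T^2$-action.

\begin{theorem_C}
Let $\Ss^1$ act smoothly and effectively on a closed simply-connected $4$-manifold $M$. Up to equivariant diffeomorphism, the following hold.
\begin{itemize}
\item[(1)] If $M^{\Ss^1}$ is a $2$-sphere, the action is a linear one on $\sphere^4$.
\item[(2)] If $M^{\Ss^1}$ is a $2$-sphere and a point, the action is a linear one on $\CP^2$.
\item[(3)] If $M^{\Ss^1}$ is two $2$-spheres, the action is an extendable one on $\sphere^2\times\sphere^2$ or $\CP^2\#-\CP^2$.
\item[(4)] If $M^{\Ss^1}$ is a $2$-sphere and two points, and there are no exceptional orbits, then $M$ is $\CP^2\#\pm\CP^2$.
\item[(5)] If $M^{\Ss^1}$ is a $2$-sphere and two points, and the exceptional orbits form one arc with isotropy $\ZZ_k$, then $M$ is $\CP^2\#\CP^2$ with $k=2$, or $\CP^2\#-\CP^2$ with $k$ odd, or $\sphere^2\times\sphere^2$ with $k$ even.
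\end{itemize}
In \emph{(4)} and \emph{(5)} the action is extendable, and it is determined by $M$ and, in \emph{(5)}, by $k$.
\end{theorem_C}

For Theorem C we do use the Poincar\'e conjecture, which part (1) implies (Remark~\ref{R:Poincare}). Section~\ref{S:tools} collects the tools. Theorems A, B and C are proved in Sections~\ref{S:dim3}, \ref{S:dim4} and \ref{S:smooth}, respectively.

\section{Basic setup and tools}\label{S:tools}

A \emph{tube} about an invariant submanifold is a closed invariant tubular neighborhood. A circle action is \emph{semifree} if it is free away from its fixed points. We refer to \cite{Br} for slices, tubes and invariant collars. We will often use that, for a connected compact group acting on a connected manifold $N$, the map $\pi_1(N)\to\pi_1(N/\G)$ is onto \cite[II.6.3]{Br}.

\subsection{Fixed-point homogeneous actions}\label{SS:groups}

Let $\dim M\leq4$, and let $\G$ be transitive on the normal spheres of a fixed component of codimension $d\geq2$. The normal representation is faithful, since the action is effective. The closed connected subgroups of $\SO(d)$ that are transitive on $\sphere^{d-1}$ are $\SO(d)$ and, for $d=4$, the conjugates in $\OO(4)$ of $\SU(2)$ and $\mathsf U(2)$. So from now on $\G$ is $\SO(d)$ or $\SU(2)$, with the standard normal representation on $\RR^d$. This gives the groups and codimensions in Theorems A and B.

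Let $\G$ act smoothly on a closed manifold $N$, and let $F$ be a union of fixed components with this normal representation. The \emph{exterior} $N_0$ of $F$ is obtained from $N$ by removing the interior of a tube about $F$.

\begin{lem}\label{L:exterior}
The $\G$-manifold $N_0$ determines $N$ up to equivariant diffeomorphism. The same holds for actions of $\G\times\Gamma$ preserving $F$, with $\Gamma$ finite.
\end{lem}

\begin{proof}
The $\G$-orbits in $\partial N_0$ are the normal spheres of $F$. Every $\G$-map of $\sphere^{d-1}$ to itself is orthogonal: it is a rotation if $d=2$, it is $\pm I$ for $\SO(d)$ with $d\geq3$, and it is a right translation for $\SU(2)$. An equivariant diffeomorphism of two exteriors therefore restricts on the boundary to an isomorphism of orthogonal sphere bundles. Make it a product on an invariant collar and extend it radially over the tubes.
\end{proof}

\begin{cor}[cf. \cite{GS}]\label{C:cohom1}
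If $\dim N=d$, the action is equivariantly diffeomorphic to a linear action on $\sphere^d$ or $\RP^d$ or, when $\G=\SU(2)$, on $\CP^2$.
\end{cor}

\begin{proof}
The orbit space is an interval, and the exterior of a fixed point is a tube about the orbit $\G/\K$ at the other end. Here $\K$ contains the principal isotropy group $\Hh$, and $\K/\Hh$ is the unit sphere of the slice \cite[IV.8]{Br}. For $\G=\SO(d)$ this forces $\K=\G$ or $\K=\Ss(\OO(1)\times\OO(d-1))$. For $\G=\SU(2)$ it forces $\K=\G$, $\ZZ_2$ or $\Ss^1$. In each case $\K$ determines the tube, and the tube occurs in one of the listed actions. Apply Lemma~\ref{L:exterior}.
\end{proof}

This proves part (1) of Theorem A and parts (1) and (2) of Theorem B.

\subsection{The universal cover}\label{SS:cover}

Let $M$ be closed and nonnegatively curved. By the splitting theorem \cite{CG1}, its universal cover is a Riemannian product $N\times\RR^m$ with $N$ closed and simply-connected, and every isometry of the cover is a product of isometries of the factors.

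Since $\G$ has a fixed point, its action lifts to an action with a fixed point. Since $\G$ is connected, the lift commutes with the deck group $\Gamma$. The displacement function of any $g\in\G$ is thus $\Gamma$-invariant, hence bounded. So $g$ acts on $\RR^m$ as a translation with a fixed point, that is, trivially. Consequently $\G$ acts fixed-point homogeneously on $N$, with the same normal representation as before. In particular, $\dim N\geq d$.

\subsection{Finite isotropy}

Write $b(Y)$ for the sum of the Betti numbers of $Y$ with coefficients in $\ZZ_p$, $p$ prime. For a smooth $\ZZ_p$-action on a closed manifold $N$, the Smith--Floyd inequality states that $b(N^{\ZZ_p})\leq b(N)$. Also, a closed manifold with a smooth circle action has the same Euler characteristic as its fixed-point set. For both facts see \cite[Chapter III]{Br}.

\begin{lem}\label{L:Smith}
Let $\Ss^1$ act smoothly and effectively on a closed simply-connected manifold $N$, with a fixed component $F$ of codimension $2$.
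\begin{itemize}
\item[(1)] If $\dim N=3$, the action is semifree and $N^{\Ss^1}=F$.
\item[(2)] If $\dim N=4$, every component of $N^{\ZZ_p}$ not fixed by $\Ss^1$ is a $2$-sphere through two isolated fixed points. In particular, the action is semifree if it has at most one isolated fixed point.
\end{itemize}
\end{lem}

\begin{proof}
The action is semifree near any fixed component of codimension $2$, so such a component is also a component of $N^{\ZZ_p}$. In dimension $3$ we have $b(N)=2=b(F)$, and hence $N^{\ZZ_p}=F$ for every $p$. In dimension $4$,
\[
b(N^{\ZZ_p})\leq b(N)=\chi(N)=\chi(N^{\Ss^1})=\chi(N^{\ZZ_p}),
\]
so $N^{\ZZ_p}$ has no $\ZZ_p$-homology in odd degrees. Its components have even codimension, and they are orientable if $p$ is odd. Thus they are points and $2$-spheres. A sphere not fixed by $\Ss^1$ is rotated about two poles. These are isolated fixed points, because the sphere misses the fixed surfaces.
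\end{proof}

\subsection{The distance from the fixed surfaces}\label{SS:distance}

Let $\Ss^1$ act effectively and isometrically on a closed nonnegatively curved $4$-manifold $N$, with Killing field $X$. Let $F\neq\emptyset$ be the union of \emph{all} the fixed surfaces, and put $f=\dist(F,\cdot)$. A \emph{direction} from $x$ to a set $A$ is the unit initial vector of a minimal geodesic from $x$ to $A$.

Call a geodesic segment \emph{admissible} if it is perpendicular to $X$ and has no fixed point in its interior. A minimal geodesic $\gamma$ from a closed invariant submanifold $A$ is either admissible or fixed pointwise (cf. \cite{K}). Indeed, $\langle\gamma',X\rangle$ is constant and vanishes at $A$. If an interior point is fixed, the part of $\gamma$ before it is the only minimal geodesic from $A$ to that point, so this part is fixed, and then so is all of $\gamma$.

The next lemma is well known \cite{CG2,GS94}. We include a Riemannian proof.

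\begin{lem}\label{L:concave}
The function $f$ is concave along admissible geodesics.
\end{lem}

\begin{proof}
Let $\gamma(0)$ be an interior point of an admissible geodesic $\gamma$. It suffices to find a smooth upper support function for $f\circ\gamma$ at $0$ with nonpositive second derivative there. Let $c\colon[0,\ell]\to N$ be a unit speed minimal geodesic from $F$ to $\gamma(0)$. Along $c$, the field $X$ is a normal Jacobi field that vanishes only at $0$, and $X''(0)=0$. So $X=r\xi$, where $\xi$ is a smooth unit field with $\xi'(0)=0$, and $r$ has a simple zero at $0$ and no other zero.

Let $Y(\ell)$ be the component of $\gamma'(0)$ perpendicular to $c$. Define $Y$ and $\varphi$ on $[0,\ell]$ by
\[
Y'=a\xi,\quad\text{where } a=-\langle Y,\xi'\rangle,\qquad\qquad r\varphi'=-a,\quad\varphi(\ell)=0.
\]
The function $\varphi$ is smooth because $a(0)=0$. The field $Y$ stays perpendicular to $c'$ and $\xi$, which span the normal plane of $F$ at $c(0)$. Hence $V=Y+\varphi X$ is tangent to $F$ at $0$ and equals $Y(\ell)$ at $\ell$. As $F$ is totally geodesic, there is a variation $c_t$ of $c$, running from a geodesic in $F$ to $\gamma(t)$, whose variation field has normal component $V$. The length of $c_t$ supports $f(\gamma(t))$ from above, and its second derivative at $0$ is the index form $I(V,V)$.

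Since $X$ is a Jacobi field, integration by parts gives
\[
I(Z,\varphi X)=\int_0^\ell\varphi'\bigl(\langle Z',X\rangle-\langle Z,X'\rangle\bigr)+\bigl[\varphi\langle Z,X'\rangle\bigr]_0^\ell
\]
for every field $Z$. We have $\langle Y,X'\rangle=-\langle Y',X\rangle=-ar$, so the boundary term vanishes for $Z=Y$, as it does for $Z=\varphi X$. Thus $I(Y,\varphi X)=-2\int a^2$ and $I(\varphi X,\varphi X)=\int a^2$. Therefore
\[
I(V,V)=-\int_0^\ell\bigl(2a^2+\langle R(Y,c')c',Y\rangle\bigr)\leq0.\qedhere
\]
\end{proof}

Suppose an admissible geodesic of length $L$ runs from $x\notin F$ to $y$ with unit initial vector $w$. Concavity and the first variation formula give
\begin{equation}\label{E:key}
\frac{f(y)-f(x)}{L}\leq-\langle v,w\rangle\qquad\text{for every direction $v$ from $x$ to $F$.}
\end{equation}

We also need the soul theorem in its form for manifolds with boundary (\cite{CG2}; see also \cite[\S2.1]{Wo}).

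\begin{thm}[Cheeger, Gromoll]\label{T:soul}
A compact connected Riemannian manifold with nonnegative sectional curvature and nonempty convex boundary is diffeomorphic to a disk bundle over a closed submanifold of its interior.
\end{thm}

\section{Fixed-point homogeneous $3$-manifolds}\label{S:dim3}

\subsection{The simply-connected case}

\begin{prop}\label{P:S3}
Let $\Ss^1$ act smoothly and effectively on a closed simply-connected $3$-manifold $N$, with a fixed circle $F$. Let $\Gamma$ be a finite group acting smoothly and freely on $N$ and commuting with $\Ss^1$. Then $\Gamma$ is cyclic, and $N$ is $(\Ss^1\times\Gamma)$-equivariantly diffeomorphic to $\sphere^3\subset\CC^2$ with an action by diagonal matrices.
\end{prop}

\begin{proof}
By Lemma~\ref{L:Smith}, the exterior $N_0$ of $F$ is a principal circle bundle over a compact surface $Q$ with boundary $F$. Since $N/\Ss^1$ is $Q$ with a collar attached, $Q$ is simply-connected. Uniformizing an invariant metric, we identify $Q$ with $\disk^2$ so that $\Gamma$ acts orthogonally. It acts freely on $\partial Q\cong F$, so it is a cyclic group of rotations.

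Parallel transport along radii, for a $\Gamma$-invariant connection, identifies $N_0$ with $\sphere^1\times\disk^2$ in such a way that $\Ss^1\times\Gamma$ rotates each factor. This is the exterior of the circle $z_1=0$ for a diagonal action on $\sphere^3$. Apply Lemma~\ref{L:exterior}.
\end{proof}

\subsection{Proof of Theorem A}

Only $\G=\Ss^1$ is left. Take $N$ and $\Gamma$ as in Subsection~\ref{SS:cover}. If $\dim N=3$, Proposition~\ref{P:S3} shows that $M$ is $\sphere^3$ or a lens space, with a linear action.

Otherwise $N$ is a rotationally symmetric $2$-sphere. Geodesic polar coordinates, with the radius rescaled to $[0,\pi]$, identify it with $\sphere^2$, on which $\Ss^1$ acts by rotations $R_\theta$. An isometry of $N$ commuting with $\Ss^1$ preserves or reverses the radius and shifts the angle. So $\Gamma$ acts on $\sphere^2\times\RR$ by maps $(x,s)\mapsto(\pm R_\theta x,\pm s+a)$.

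Suppose a nontrivial element of $\Gamma$ fixes some $s\in\RR$. Its square $(R_{2\theta},\mathrm{id})$ has fixed points, so it is trivial. The element therefore acts on $\sphere^2\times\{s\}$ as a free involution, which must be $-I$. In particular, the kernel $\Delta$ of the action of $\Gamma$ on $\RR$ lies in $\{(\pm I,\mathrm{id})\}$. The group $\Gamma/\Delta$ is discrete and cocompact, so it is infinite cyclic or infinite dihedral.

In the cyclic case we may rescale $\RR$ so that $\Gamma$ is generated by $\Delta$ and a map $(x,s)\mapsto(\pm R_\theta x,s+1)$. Conjugating by $(x,s)\mapsto(R_{-\theta s}x,s)$, which commutes with $\Ss^1$ and $\Delta$, makes $\theta=0$. The quotient is $\sphere^2\times\sphere^1$ or $\sphere^2\tilde\times\sphere^1$ if $\Delta$ is trivial, and $\RP^2\times\sphere^1$ otherwise.

In the dihedral case $\Gamma$ contains $(-I,\rho)$ for a reflection $\rho$ of $\RR$. Then $\Delta$ is trivial, since otherwise $\Gamma$ would contain $(I,\rho)$. Thus $\Gamma$ is generated by two elements $(-I,\rho_0)$ and $(-I,\rho_1)$. The quotient is $\sphere^2\times[0,1]$ with antipodal points identified at each end, which is $\RP^3\#\RP^3$.

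In all four quotients the action is induced by the rotation of $\sphere^2$. \qed

\section{Fixed-point homogeneous $4$-manifolds}\label{S:dim4}

For a circle action on a $4$-manifold $N$, we continue to write $F$ for the union of the fixed surfaces and $N_0$ for its exterior. The action is free on $\partial N_0$.

\subsection{The model actions}\label{SS:models}

Let $k\geq0$ and $e$ be integers with $ke\in\{0,2\}$. Let $M_{k,e}$ be the quotient of $\sphere^3\times\sphere^3\subset\CC^2\times\CC^2$ by the $\T^2$-action
\[
(\mu,\lambda)\cdot(u_1,u_2;z_1,z_2)=(\mu u_1,\ \mu\lambda^ku_2;\ \mu^e\lambda z_1,\ \lambda z_2),
\]
which is free because $1-ke=\pm1$. Let $t\in\Ss^1$ act on $M_{k,e}$ by multiplying $z_2$ by $t^{-1}$. This action extends to the $2$-torus $\T^4/\T^2$.

For $k=0$, the manifold $M_{0,e}$ is the $\sphere^2$-bundle associated with the principal circle bundle over $\sphere^2$ of Euler number $\pm e$, and $\Ss^1$ rotates its fibers. For $k\geq1$, the only fixed surface is $\{z_2=0\}$, with exterior $\{|z_2|^2\geq1/2\}$. Using $\lambda$ to make $z_2$ positive, we see that this exterior is the disk bundle
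\[
E_{k,e}=(\sphere^3\times\disk^2)/\bigl((u;z)\sim(\mu u;\mu^ez)\bigr),\qquad t\cdot[u_1,u_2;z]=[u_1,t^ku_2;tz].
\]
Its base $\CP^1$ is rotated with speed $k$, and the fibers over the two poles have weights $1$ and $1-ke$.

\begin{lem}\label{L:models}
Let $\Ss^1$ act smoothly and effectively on a closed $4$-manifold $N$ with $F\neq\emptyset$. Up to equivariant diffeomorphism:
\begin{itemize}
\item[(a)] if $N_0$ is a principal bundle over $\disk^3$, then $N$ is $\sphere^4$ with a linear action;
\item[(b)] if $N_0$ is a principal bundle over $\sphere^2\times[0,1]$, then $N$ is some $M_{0,e}$;
\item[(c)] if $N_0$ is a tube about an isolated fixed point, then $N$ is $\CP^2$ with a linear action;
\item[(d)] if $N_0$ is a tube about a $2$-sphere $B$ rotated with speed $k\geq1$, then $N$ is $M_{k,0}$, or $k=1$ and $N$ is $M_{1,2}$, or $k=2$ and $N$ is $M_{2,1}$.
\end{itemize}
\end{lem}

\begin{proof}
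By Lemma~\ref{L:exterior} it is enough to match the exteriors. In (a), $N_0=\sphere^1\times\disk^3$ is the exterior for $\sphere^4\subset\CC\oplus\RR^3$. In (b), $N_0=P\times[0,1]$ for a principal bundle $P$ over $\sphere^2$, as for $M_{0,e}$. In (c), freeness on the boundary makes $N_0$ the unit ball of $\CC^2$ with the scalar action. This is the exterior for the action $[z_0:tz_1:tz_2]$.

In (d), orient the normal bundle of $B$ and regard it as a Hermitian line bundle. Its weights at the poles are $\pm1$, by freeness on $\partial N_0$. Choose the orientation so that they are $1$ and $\epsilon=\pm1$. Trivialize the bundle equivariantly over each hemisphere. The transition function on the equator then satisfies
\[
\tau(t^k\zeta)=t^{\epsilon-1}\tau(\zeta).
\]
Hence $e=(1-\epsilon)/k$ is an integer, and $k$ and $\epsilon$ determine $\tau$ up to a constant factor. So $N_0\cong E_{k,e}$, with $ke\in\{0,2\}$.
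\end{proof}

\begin{lem}\label{L:types}
The manifolds $M_{0,e}$ and $M_{k,0}$ are diffeomorphic to $\sphere^2\times\sphere^2$ when $e$, respectively $k$, is even, and to $\CP^2\#-\CP^2$ when it is odd. Both $M_{1,2}$ and $M_{2,1}$ are diffeomorphic to $\CP^2\#\CP^2$.
\end{lem}

\begin{proof}
Reversing the order of the four coordinates and exchanging $\mu$ with $\lambda$ gives a diffeomorphism $M_{k,e}\cong M_{e,k}$ for $e\geq0$. The bundle $M_{0,e}$ is clutched by $e$ times the generator of $\pi_1\SO(3)=\ZZ_2$, and the nontrivial $\sphere^2$-bundle over $\sphere^2$ is $\CP^2\#-\CP^2$. It remains to identify $M_{2,1}$.

Take two copies of $\CP^2$, with the actions $[z_0:tz_1:t^{-1}z_2]$ and $[z_0:tz_1:tz_2]$. Remove a ball about $[1:0:0]$ from each, and glue by the equivariant map $(z_1,z_2)\mapsto(z_1,\bar z_2)$. This map reverses orientation, so the result is $\CP^2\#\CP^2$. The second summand is a tube about the fixed surface. The first is a tube about the line $z_0=0$, which is rotated with speed $2$ and has nontrivial normal bundle. As $E_{2,0}$ is a trivial bundle, the proof of Lemma~\ref{L:models}(d) shows that the result is $M_{2,1}$.
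\end{proof}

\subsection{Circle actions on simply-connected $4$-manifolds}

In this subsection $N$ is a closed simply-connected nonnegatively curved $4$-manifold, with an effective isometric circle action and $F\neq\emptyset$. We take $N_0=\{f\geq\varepsilon\}$ for a small $\varepsilon>0$.

\begin{prop}\label{P:none}
If there is no isolated fixed point, then $N_0$ is a principal bundle over $\disk^3$ or $\sphere^2\times[0,1]$.
\end{prop}

\begin{proof}
The action is semifree by Lemma~\ref{L:Smith}, so $Q=N_0/\Ss^1$ is a smooth Riemannian $3$-manifold. It is simply-connected, like $N/\Ss^1$. It is nonnegatively curved by O'Neill's formula, and its boundary is convex by Lemma~\ref{L:concave}. By Theorem~\ref{T:soul}, it is a disk bundle over a closed simply-connected manifold of dimension at most $2$, that is, over a point or $\sphere^2$.
\end{proof}

\begin{prop}\label{P:isolated}
If there is an isolated fixed point $p$, then $N_0$ is equivariantly diffeomorphic to a tube about $B$, where $B$ is either $\{p\}$ or an invariant $2$-sphere rotated by the action.
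\end{prop}

\begin{proof}
Let $C$ be the set where $f$ attains its maximum.

\emph{Step 1: the set $C$.} Fix a direction $v$ from $p$ to $F$. Then every $tv$, $t\in\Ss^1$, is such a direction too. Let $y\neq p$ satisfy $f(y)\geq f(p)$, and let $w$ be a direction from $p$ to $y$. The corresponding geodesic is admissible because $p$ is isolated, so \eqref{E:key} gives
\[
0\leq\frac{f(y)-f(p)}{\dist(p,y)}\leq-\langle tv,w\rangle\qquad\text{for all }t\in\Ss^1.
\]
The average of $tv$ over $\Ss^1$ is a fixed vector of $T_pN$, hence zero. So equality holds throughout. It follows that $p\in C$, that $w$ lies in the subspace $W=(\Ss^1v)^\perp$ and, by concavity, that the geodesic lies in $C$.

Now $W$ is a proper invariant subspace of $T_pN$ with no nonzero fixed vector. It is therefore zero, or a plane whose unit circle is a single orbit. Taking $y\in C$ farthest from $p$ and rotating, we find that
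\[
C=\exp_p(D)\quad\text{for a closed round disk $D\subset W$, possibly $D=\{0\}$,}
\]
and that the minimal geodesics from $p$ to points of $C$ are exactly the radial ones. All of this holds at every isolated fixed point.

\emph{Step 2: the submanifold $B$.} Suppose there is a second isolated fixed point $q$. It lies in $C$, and not in the interior of a radius, so $\exp_p(\partial D)=\{q\}$. The map $\exp_p$ embeds the interior of $D$, since the radii are minimal. Thus $C-\{q\}$ is a smooth open disk, and by symmetry so is $C-\{p\}$. Hence $C$ is a smooth invariant $2$-sphere, and we put $B=C$.

If $p$ is the only isolated fixed point, the action is semifree by Lemma~\ref{L:Smith}. Then distinct radii have distinct endpoints, so each point of $C-\{p\}$ has just one direction to $p$. We put $B=\{p\}$.

\emph{Step 3: the flow.} At each $x\in N_0-B$ there is a vector $v$ with $\langle v,w\rangle<0$ for all directions $w$ from $x$ to $B$. If $x\in C$, take $v=-w$ for the unique such $w$. If $x\notin C$, then $x$ is not fixed and $f(x)<f|_B$, so by \eqref{E:key} any direction $v$ from $x$ to $F$ will do. Along $\partial N_0$ this is the outward unit normal.

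The condition on $v$ is open, convex and invariant. A partition of unity and averaging therefore give a smooth invariant vector field on $N_0-B$ that satisfies it, is radial near $B$, and points outward along $\partial N_0$. The distance from $B$ increases at a uniformly positive rate along its flow (cf. \cite{GSh}). So the flow identifies the region between a small tube about $B$ and $\partial N_0$ equivariantly with a collar of that tube.
\end{proof}

Together with Lemma~\ref{L:models}, the two propositions determine the action.

\begin{cor}\label{C:circle}
The manifold $N$ is equivariantly diffeomorphic to $\sphere^4$ or $\CP^2$ with a linear action, or to some $M_{k,e}$.
\end{cor}

\subsection{Proof of Theorem B}

Parts (1) and (2) were proved in Subsection~\ref{SS:groups}. Take $N\times\RR^m$ and $\Gamma$ as in Subsection~\ref{SS:cover}.

\smallskip
\noindent\emph{Proof of assertion} (3). Here $\dim N$ is $3$ or $4$. If it is $3$, then $N\cong\sphere^3$ by Corollary~\ref{C:cohom1}, with two fixed points. An isometry commuting with $\SO(3)$ permutes these points, and if it fixes them its differential there is $\pm I$. So the kernel $\Gamma_0$ of the action of $\Gamma$ on $N$ has finite index. It acts freely and cocompactly on $\RR$, hence by translations, and $M$ is a quotient of $(N\times\RR)/\Gamma_0\cong\sphere^3\times\sphere^1$.

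Let $\dim N=4$. The principal isotropy group is $\T=\SO(2)$, so every isotropy group is conjugate to $\T$, $\OO(2)$ or $\SO(3)$. At a point fixed by $\SO(3)$ the representation is $\RR\oplus\RR^3$. At any other point fixed by $\T$, the group $\T$ acts trivially on the $2$-dimensional slice, since all isotropy groups contain a circle. Thus $\T$ has no isolated fixed point, and it acts semifreely by Lemma~\ref{L:Smith}. This excludes the orbit $\SO(3)/\OO(2)=\RP^2$, on which $\T$ has isotropy $\ZZ_2$.

The exterior of $N^{\SO(3)}$ is therefore a bundle of orbits $\sphere^2$ over a simply-connected surface with boundary. So it is $\sphere^2\times\disk^2$, which is the exterior for $\sphere^4\subset\RR^3\oplus\RR^2$. By Lemma~\ref{L:exterior}, $N\cong\sphere^4$.

\smallskip
\noindent\emph{Proof of assertion} (4). If $\dim N=2$, then $N\cong\sphere^2$. If $\dim N=3$, then $N\cong\sphere^3$ by Proposition~\ref{P:S3}. If $\dim N=4$, apply Corollary~\ref{C:circle} and Lemma~\ref{L:types}. \qed

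\begin{rem}
The splitting theorem needs only nonnegative Ricci curvature. So the proofs of Theorem A and of parts (1)--(3) of Theorem B work under that weaker hypothesis.
\end{rem}

\section{Smooth circle actions on simply-connected $4$-manifolds}\label{S:smooth}

Without curvature, Perelman's solution of the Poincar\'e conjecture \cite{MT} takes the place of Propositions~\ref{P:none} and \ref{P:isolated}. We use it in the following form: a compact simply-connected $3$-manifold with one boundary component is $\disk^3$, and one with two is $\sphere^2\times[0,1]$.

\subsection{Proof of Theorem C}

Let $M_0$ be the exterior of the union $F$ of the fixed surfaces. In cases (1) and (3) the action is semifree by Lemma~\ref{L:Smith}, and $M_0/\Ss^1$ is simply-connected with one or two boundary components. Parts (a) and (b) of Lemma~\ref{L:models}, with Lemma~\ref{L:types}, give the result.

In the other cases we choose an invariant submanifold $B$, disjoint from $F$, such that the action is free outside $F\cup B$.
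\begin{itemize}
\item In (2), $B$ is the isolated fixed point. The action is semifree by Lemma~\ref{L:Smith}.
\item In (4), $B$ is swept out by a minimal geodesic between the two isolated fixed points, for some invariant metric. The weights at these points are $\pm1$, so the orbit of a unit tangent vector there is a great circle. Hence $B$ is a smooth sphere, rotated with speed $k=1$.
\item In (5), $B$ is the closure of the union of the exceptional orbits. By Lemma~\ref{L:Smith} it is a sphere through both isolated fixed points, and it is rotated with speed $k$.
\end{itemize}
Let $U$ be the interior of a small tube about $B$. Since $\pi_1(\partial U)$ is cyclic, the closed orientable surface $\partial U/\Ss^1$ is a sphere. By van Kampen's theorem, $\pi_1(M-U)$ is normally generated by the image of $\pi_1(\partial U)$. This image dies in the orbit space, so $(M-U)/\Ss^1$ is simply-connected. Removing a collar of $F$, we see that $(M_0-U)/\Ss^1$ is simply-connected with two boundary components, and hence is $\sphere^2\times[0,1]$. Thus $M_0$ is a tube about $B$.

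Lemma~\ref{L:models} now gives $\CP^2$ in case (2), and $M_{1,0}$ or $M_{1,2}$ in case (4). In case (5) it gives $M_{k,0}$ or, if $k=2$, possibly $M_{2,1}$. These actions are extendable. Lemma~\ref{L:types} identifies the manifolds and shows that, for a given $k$, different models have different underlying manifolds. \qed

\begin{rem}\label{R:Poincare}
If $Q$ is a homotopy $3$-ball, then $\partial(Q\times\disk^2)$ is simply-connected, and rotating $\disk^2$ gives an action with fixed-point set $\sphere^2$ and orbit space $Q$. So part (1) of Theorem C implies the Poincar\'e conjecture.
\end{rem}

\end{document}
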